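# A short proof that a clamped plate resembles a membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuperman, Lin and Mangoubi proved that a clamped plate eigenfunction differs from a solution of the Helmholtz equation by an error that is small in $L^2$ and decays exponentially away from the boundary. We give an elementary proof in two steps. We test the equation against a copy of the eigenfunction pushed slightly into the domain, and then integrate a first-order linear differential inequality. The proof works on $C^2$ rather than $C^4$ domains, needs no frequency threshold, and gives the optimal decay rate. We also give a short proof of their boundary delocalization theorem.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain and let $\tau\ge0$. The eigenvalue problem for a clamped plate under tension is
$$
\Delta^2u-\tau\Delta u=\lambda u\quad\text{in }\Omega,\qquad u\in H^2_0(\Omega). \tag{1}
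$$
Throughout, $u$ is a real weak solution with $\|u\|=1$, where $\|\cdot\|$ is the norm of $L^2(\Omega)$. Complex solutions are handled by taking real and imaginary parts.

Define $0<\alpha\le\beta$ by $\alpha\beta=\lambda$ and $\beta-\alpha=\tau$, and put $k=\sqrt\beta$. When $\tau=0$, we have $k=\lambda^{1/4}$. Equation (1) factors as $(\Delta-\beta)(\Delta+\alpha)u=0$. Hence $u=u_o+u_e$, where
$$
u_o=\frac{\beta u-\Delta u}{\alpha+\beta},\qquad u_e=\frac{\alpha u+\Delta u}{\alpha+\beta},\qquad \Delta u_o=-\alpha u_o,\qquad \Delta u_e=k^2u_e .
$$
Thus $u_o$ solves the membrane equation, and $u_e$ is the error. Write $\Omega_s=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>s\}$.

### Known results

The main theorem of Kuperman, Lin and Mangoubi is the following [KLM, Theorem 2.2]. Their Theorems 1.1 and 1.2 are its versions for $\tau=0$.

> If $\Omega$ is a bounded $C^4$ domain, there are $C,\beta_0,\delta>0$ depending only on $\Omega$ such that, for $\beta\ge\beta_0$ and $0\le s\le\delta$,
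> $$\int_{\partial\Omega_s}u_e^2\le Ce^{-ks},\qquad \int_{\Omega_s}u_e^2\le Ck^{-1}e^{-ks}.$$

To our knowledge, theirs is the only previous proof. It has three parts.

1. The boundary values of $u_e$ are bounded by a fourth-order commutator argument in the style of Hassell and Tao [HT]. This uses the global $H^4$ elliptic estimate and Gagliardo–Nirenberg interpolation.
2. The function $s\mapsto\int_{\partial\Omega_s}u_e^2$ is differentiated twice in Fermi coordinates. Decay for large $\beta$ is extracted from the resulting second-order inequality by a Riccati-type contradiction argument.
3. A separate lemma on subharmonic functions handles the part of $\Omega$ away from the boundary.

For $\tau=0$ and smooth, strictly star-shaped $\Omega$, the boundary bound in part 1 also follows from Liu's Rellich-type identity; see [HS, §3.3].

### What is new

**Theorem 1.** *Let $\Omega$ be a bounded $C^2$ domain. There are $C,\delta>0$, depending only on $\Omega$, such that for every $\tau\ge0$ and every normalized solution of (1),*
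$$
\int_{\partial\Omega_s}u_e^2\le Ce^{-2ks}\qquad(0<s\le\delta), \tag{2}
$$
$$
\int_{\Omega_s}u_e^2\le Ck^{-1}e^{-2ks}\qquad(0\le s\le\delta). \tag{3}
$$
*If $u_e\in H^1(\Omega)$, so that its boundary trace is defined, then (2) also holds at $s=0$.*

On a $C^4$ domain, every solution of (1) lies in $H^4(\Omega)$ [GGS, Theorem 2.20], so the last hypothesis is automatic. This qualitative fact is needed only to define the trace at $s=0$; no bound on the $H^4$ norm enters the proof. Theorem 1 therefore contains the theorem of [KLM], including its uniformity in $\tau$. It also lowers the required smoothness, removes $\beta_0$, and doubles the decay rate. The new rate is optimal (§2.4).

The main contribution is the proof, which occupies §§2.1–2.3. Part 1 above is replaced by one test function and the chain rule. Parts 2 and 3 are replaced together by a first-order inequality that comes from the divergence theorem.

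The tools are classical. Comparing the energy of a solution with that of its translates is Savaré's variational form of Nirenberg's method [S]. Proving a trace inequality with a vector field is standard [G, §1.5.1]. Obtaining decay from a first-order energy inequality is familiar from Saint-Venant's principle [T]. We prove what we need from these methods, and we use no result of [KLM].

## 2. Proof of Theorem 1

The letter $C$, and the constants in $O(\cdot)$, depend only on $\Omega$. Write $w=u_e$. Since $\Delta w=k^2w$, the function $w$ is smooth inside $\Omega$.

Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For small $\delta>0$, the function $\rho$ is $C^2$ with $|\nabla\rho|=1$ on a neighbourhood of $\{|\rho|\le3\delta\}$ [KP]. Fix $\chi\in C_c^\infty(-3\delta,3\delta)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2\delta,2\delta]$. Put
$$
N=-\chi(\rho)\nabla\rho,\qquad M=\sup|\operatorname{div}N| .
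$$
Then $|N|\le1$, and $N$ is the outward unit normal $\nu$ on $\partial\Omega_s$ for $0\le s\le2\delta$.

Equation (1) means that $Q(u,\varphi)=0$ for all $\varphi\in H^2_0(\Omega)$, where
$$
Q(\psi,\varphi)=\int_\Omega\bigl(\Delta\psi\,\Delta\varphi+\tau\nabla\psi\cdot\nabla\varphi-\lambda\psi\varphi\bigr),\qquad Q(\varphi)=Q(\varphi,\varphi).
$$
Taking $\varphi=u$, and using $\|\nabla^2u\|=\|\Delta u\|$ and Poincaré's inequality, we get
$$
\|\Delta u\|^2+\tau\|\nabla u\|^2=\lambda,\qquad \|u\|_{H^2}^2\le C\lambda . \tag{4}
$$
In particular $k^4\ge\lambda\ge1/C$.

### 2.1. Pushing the eigenfunction inward

**Lemma 2.** $\displaystyle\limsup_{t\downarrow0}\frac1t\int_{\Omega\setminus\Omega_t}w^2\le C$.

*Proof.* Extend $u$ by zero to a function in $H^2(\mathbb R^d)$. By mollifying $3N$, choose a smooth compactly supported vector field $X$ with $X\cdot\nabla\rho\le-2$ on $\{|\rho|\le2\delta\}$. For small $t>0$, put
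$$
T_t(x)=x+tX(x),\qquad u_t=u\circ T_t .
$$
The map $T_t$ is a diffeomorphism of $\mathbb R^d$ that moves points by $O(t)$ and lowers $\rho$ by at least $2t$ on $\{|\rho|\le\delta\}$. So $u_t$ vanishes outside $\Omega_t$, and $u_t\in H^2_0(\Omega)$.

The Jacobian of $T_t$ is $1+O(t)$, and the chain rule gives
$$
|\nabla u_t-(\nabla u)\circ T_t|\le Ct\,|\nabla u|\circ T_t,\qquad
|\Delta u_t-(\Delta u)\circ T_t|\le Ct\,\bigl(|\nabla^2u|+|\nabla u|\bigr)\circ T_t .
$$
Changing variables in the three terms of $Q$, and using $Q(u)=0$ and (4), we find
$$
Q(u_t)\le Q(u)+Ct\bigl(\|u\|_{H^2}^2+\tau\|\nabla u\|^2+\lambda\bigr)\le C\lambda t .
$$

Let $\varphi=u-u_t$. Since $Q(u,\cdot)=0$ on $H^2_0(\Omega)$, we have $Q(\varphi)=Q(u_t)\le C\lambda t$. Since $\varphi=-\int_0^tX\cdot\bigl((\nabla u)\circ T_r\bigr)\,dr$, we have $\|\varphi\|\le Ct\|\nabla u\|$.

On the strip $\Omega\setminus\Omega_t$ we have $\varphi=u$, so $(\alpha+\beta)w=\Delta\varphi+\alpha\varphi$ there. As $\alpha^2\le\lambda$ and $\tau\ge0$,
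$$
(\alpha+\beta)^2\int_{\Omega\setminus\Omega_t}w^2
\le2\|\Delta\varphi\|^2+2\lambda\|\varphi\|^2
\le2Q(\varphi)+4\lambda\|\varphi\|^2
\le C\lambda\bigl(t+t^2\|\nabla u\|^2\bigr).
$$
Now use $(\alpha+\beta)^2\ge4\lambda$, divide by $t$, and let $t\downarrow0$. ∎

### 2.2. A first-order inequality

For $0<s\le2\delta$, put
$$
f(s)=\int_{\partial\Omega_s}w^2,\qquad E(s)=\int_{\Omega_s}\bigl(|\nabla w|^2+k^2w^2\bigr)=\int_{\partial\Omega_s}w\,\partial_\nu w .
$$
The last equality is Green's formula.

**Lemma 3.** $\;-f'\ge2E-Mf\;$ *and* $\;E\ge(k-M)f$.

*Proof.* The divergence theorem for $w^2N$ gives
$$
f(s)=\int_{\Omega_s}\bigl(2w\,N\cdot\nabla w+w^2\operatorname{div}N\bigr). \tag{5}
$$
By the coarea formula, $-f'(s)$ is the integral of the same integrand over $\partial\Omega_s$, where $N=\nu$. This proves the first inequality.

The second is trivial unless $a=k-M>0$. In that case, $a$ times the integrand of (5) is at most
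$$
2a|w||\nabla w|+aMw^2\le|\nabla w|^2+a(a+M)w^2\le|\nabla w|^2+k^2w^2 .
$$
Integrating over $\Omega_s$ gives $af\le E$. ∎

### 2.3. Conclusion

By Lemma 3, $f'\le-(2k-3M)f$. Thus $e^{(2k-3M)s}f(s)$ is nonincreasing, and $f(0+)$ exists in $[0,\infty]$. By the coarea formula and Lemma 2,
$$
f(0+)=\lim_{t\downarrow0}\frac1t\int_0^tf\le C .
$$
Hence $f(s)\le Ce^{-2ks}$ for $0<s\le2\delta$, which gives (2). If $w\in H^1(\Omega)$, then (5) also holds at $s=0$ and shows that $\int_{\partial\Omega}w^2=f(0+)\le C$.

For (3), integrate $2E\le-f'+Mf$ over $[\delta,2\delta]$. Since $E$ is nonincreasing,
$$
2\delta\,E(2\delta)\le f(\delta)+M\int_\delta^{2\delta}f\le Ce^{-2k\delta}.
$$
Therefore, for $0\le s\le\delta$,
$$
\int_{\Omega_s}w^2\le\int_s^{2\delta}f+k^{-2}E(2\delta)\le C\,(k^{-1}+k^{-2})\,e^{-2ks}.
$$
Since $k\ge1/C$, this is (3). Theorem 1 is proved. ∎

### 2.4. Sharpness

Let $\Omega$ be the unit ball in $\mathbb R^3$, let $\tau=0$, and let $k\to\infty$ through the roots of $\tan k=\tanh k$. With $r=|x|$, the function
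$$
u=\frac{c_k}{r}\left(\frac{\sin kr}{\sin k}-\frac{\sinh kr}{\sinh k}\right)
$$
solves (1) with $\lambda=k^4$, and $u_e=-c_k\sinh(kr)/(r\sinh k)$. Since $\sin^2k\to1/2$, the normalization $\|u\|=1$ gives $4\pi c_k^2\to1$. So, uniformly for $0\le s\le1/2$,
$$
\int_{\partial\Omega_s}u_e^2\sim e^{-2ks},\qquad \int_{\Omega_s}u_e^2\sim\frac{e^{-2ks}}{2k}.
$$
Thus (2) and (3) are both optimal up to the value of $C$.

## 3. Delocalization near the boundary

This section is not needed for Theorem 1. It treats the other result of [KLM] for general domains, their Theorems 2.3 and 1.3. These state that, on $C^4$ domains,

- $\int_{\Omega\setminus\Omega_s}u_o^2\le C(s+k^2s^3)$ for $0\le s\le\delta$;
- $\int_{\Omega\setminus\Omega_s}u^2\le C\gamma$ when $\tau=0$, $s=\gamma\lambda^{-1/6}$ and $0<\gamma<1$.

The proof in [KLM] uses a logarithmic convexity inequality for $\int_{\partial\Omega_s}u_o^2$. We instead use one multiplier of Morawetz type (compare [PV]). We apply it to $u$ rather than to $u_o$, so the multiplier identity has no boundary terms.

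**Theorem 4.** *In the setting of Theorem 1, for all $s>0$,*
$$
\int_{\Omega\setminus\Omega_s}u^2\le C(ks^2+k^2s^3),\qquad \int_{\Omega\setminus\Omega_s}u_o^2\le C(s+k^2s^3).
$$
*In particular, if $s=\gamma k^{-2/3}$ with $0<\gamma<1$, the first integral is at most $C\gamma^2$.*

*Proof.* Write $S=\{0<\rho<\delta\}$, and $g_\rho=\nabla\rho\cdot\nabla g$ for any function $g$. We may assume that $\delta$ was chosen so small that $4\delta|\Delta\rho|\le1$ on $S$. For $s>\delta$ both bounds are trivial, because $k\ge1/C$ and $\|u_o\|\le1+\|w\|\le C$. So let $0<s\le\delta$.

Put $G=\Delta u+\alpha u=(\alpha+\beta)w$. By (4) and Theorem 1,
$$
\|\nabla u\|^2\le\|\Delta u\|\le k^2,\qquad
\|\rho G\|^2\le Ck^4\left(\int_0^\delta t^2e^{-2kt}\,dt+k^{-1}e^{-2k\delta}\right)\le Ck. \tag{6}
$$

*Hardy's inequality.* Let $z\in H^1(S)$ vanish on $\partial\Omega$, and let $0<a\le\delta$. The field $z^2\nabla\rho/(\rho+a)$ has nonnegative flux out of $S$. Its divergence is
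$$
\frac{2zz_\rho}{\rho+a}-\frac{z^2}{(\rho+a)^2}\bigl(1-(\rho+a)\Delta\rho\bigr),
$$
and the last bracket is at least $1/2$. Hence
$$
0\le\int_S\frac{z^2}{(\rho+a)^2}\le4\int_S\frac{zz_\rho}{\rho+a},\qquad
\|z/\rho\|_{L^2(S)}\le4\|z_\rho\|_{L^2(S)}. \tag{7}
$$
The second estimate follows from the first by the Cauchy–Schwarz inequality, letting $a\downarrow0$.

*The multiplier.* Let $h(t)=\chi(t)\,t/(t+s)$ for $t\ge0$. Below, $h$ and its derivatives are evaluated at $\rho$. Integration by parts, valid for $u\in H^2_0(\Omega)$ by density, gives
$$
\int_\Omega 2Ghu_\rho=\int_\Omega\Bigl[(h'+h\Delta\rho)\bigl(|\nabla u|^2-\alpha u^2\bigr)-2h'u_\rho^2-2h\,\nabla^2\rho(\nabla u,\nabla u)\Bigr],
$$
$$
\int_\Omega Gh'u=-\int_\Omega\Bigl[h'\bigl(|\nabla u|^2-\alpha u^2\bigr)+h''uu_\rho\Bigr].
$$
Add these identities. The terms $h'(|\nabla u|^2-\alpha u^2)$ cancel. The terms containing $\Delta\rho$ or $\nabla^2\rho$ are $O(k^2)$ by (6), since $0\le h\le1$ and $\alpha\le k^2$. On $\Omega_\delta$, the functions $h'$ and $h''$ are bounded uniformly in $s$, and $|G|\le|\rho G|/\delta$. So by (6) the remaining terms contribute $O(k^2)$ on $\Omega_\delta$. This leaves
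$$
\int_S\bigl(2h'u_\rho^2+h''uu_\rho\bigr)\le Ck^2+\int_S|G|\,|2hu_\rho+h'u|. \tag{8}
$$

On $S$, write $u=(\rho+s)z$. There $h'=s/(\rho+s)^2$ and $h''=-2s/(\rho+s)^3$, so
$$
2h'u_\rho^2+h''uu_\rho=2s\Bigl(z_\rho^2+\frac{zz_\rho}{\rho+s}\Bigr),\qquad
|2hu_\rho+h'u|=\Bigl|2\rho z_\rho+\frac{2\rho+s}{\rho+s}\,z\Bigr|\le2\rho\Bigl(|z_\rho|+\frac{|z|}{\rho}\Bigr).
$$
Put $Z=\|z_\rho\|_{L^2(S)}$. Substituting into (8) and using (6) and (7), we obtain
$$
2sZ^2\le Ck^2+C\sqrt k\,Z,\qquad\text{hence}\qquad Z^2\le C\bigl(k^2s^{-1}+ks^{-2}\bigr).
$$
Where $\rho\le s$, we have $|u|\le2s^2|z/\rho|$. By (7),
$$
\int_{\Omega\setminus\Omega_s}u^2\le64\,s^4Z^2\le C(ks^2+k^2s^3).
$$

The bound for $u_o=u-w$ follows, because $\int_{\Omega\setminus\Omega_s}w^2\le Cs$ by (2), and $2ks^2\le s+k^2s^3$. Finally, if $s=\gamma k^{-2/3}$ with $0<\gamma<1$, then $ks^2+k^2s^3=\gamma^2k^{-1/3}+\gamma^3\le C\gamma^2$. ∎

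The remaining results of [KLM], Theorems 1.4 and 1.5, are explicit computations on the ball and the flat cylinder. We do not revisit them.
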